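# Feigenbaum Universality in Maps with Power-Law Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fractional maps show cascades of period-doubling bifurcations, but analytic results on the stability of their cycles have been limited to periods one and two. Edelman, Helman and Smidtaite conjectured that these cascades obey the classical Feigenbaum law. We prove this for the fractional and fractional difference logistic maps of all orders $\alpha$ in an interval around $1$. These maps have sinks of every period $2^m$, and both Feigenbaum constants keep their regular values. The sinks are also reached by actual trajectories. The proof extends period-doubling renormalization to systems with power-law memory and shows that its fixed point remains hyperbolic, with one unstable direction.

## 1 Introduction

A system with power-law memory has no time scale beyond which its past can be neglected. It is therefore unclear whether the universal laws of regular dynamics, which concern arbitrarily long periods, apply to it.

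### 1.1 Maps with Power-Law Memory

Power-law memory occurs in viscoelasticity, dielectrics and biological adaptation, and fractional maps are among its simplest nonlinear models [1, 2]. The logistic $\alpha$-family is

$$x_n=x_0-\sum_{k=0}^{n-1}U(n-k)G_K(x_k),\qquad G_K(x)=x-Kx(1-x).\tag{1}$$

The kernel $U(n)=n^{\alpha-1}/\Gamma(\alpha)$ gives the Caputo map of [1], with zero initial momentum if $\alpha>1$. The fractional difference kernel is $U(n)=\Gamma(n+\alpha-1)/[\Gamma(\alpha)\Gamma(n)]$.

Put $a(z)=\sum a_kz^k=z/\sum_{n\ge1}U(n)z^n$. For the orders considered here, $\sum|a_k|<\infty$ and $\sum a_k=0$ (Lemma 1). Eq. (1) is then equivalent to

$$\sum_{k\ge0}a_kx_{n+1-k}=-G_K(x_n)\tag{2}$$

with the constant history $x_n=x_0$ for $n<0$.

A *cycle* is a periodic solution of (2) on $\mathbb Z$. Every periodic limit of a trajectory of (1) is a cycle. A cycle is a *sink* if solutions whose histories are uniformly close to it stay close and converge to it.

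### 1.2 Sinks and Cascades of Bifurcations

In [1], fixed points and period-two sinks were studied semi-analytically, and the rest of the cascade was observed numerically. Equations for cycles of any period were derived in [3, 4]. Stability conditions were obtained for fixed points in [5, 6] and for period two in [7].

The closest earlier work is [8]. Its authors derived equations for the bifurcation points and computed up to twelve of them at $\alpha=0.5$. They conjectured that for $0<\alpha<1$ the Feigenbaum constant exists and has its regular value. To our knowledge, even the existence of an infinite cascade has not been proved for any non-integer order. The universality theorems in [9, 10] concern finite-dimensional maps and do not cover (2).

Let $\delta=4.66920\ldots$ and $1/\lambda=-2.50290\ldots$ be the Feigenbaum constants.

**Theorem.** *Fix $\theta\in(0,1/2)$. There is $\varepsilon>0$ such that, for $|\alpha-1|<\varepsilon$ and either kernel, there are parameters $K_1<K_2<\dots\to K_\infty<\infty$ with the following properties.*

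*(a) For $K_m<K<K_{m+1}$ there is a sink of minimal period $2^m$, depending continuously on $K$. It branches off the cycle of period $2^{m-1}$ at $K_m$ and becomes linearly unstable as $K$ passes $K_{m+1}$.*

*(b) $K_\infty-K_m\sim C_1\delta^{-m}$ with $C_1>0$. In particular,*

$$\lim_{m\to\infty}\frac{K_m-K_{m-1}}{K_{m+1}-K_m}=\delta .$$

*(c) The $2^m$-cycle at $K_{m+1}$ can be indexed so that $x_{2^{m-1}}-x_0\sim C_2\lambda^m$ with $C_2\ne0$.*

*(d) If $\theta\le (K-K_m)/(K_{m+1}-K_m)\le1-\theta$, the trajectories of (1) from an open interval of values $x_0$ converge to the sink in (a).*

*(e) At $K_\infty$, Eq. (1) has a bounded trajectory that is not asymptotically periodic.*

The proof borrows three ideas. A history is represented by its effect on the future, as in the theory of materials with memory [11]. An iterate is used as a coordinate, as in Hénon renormalization [10]. Scaling is deduced from hyperbolicity, as in [12]. The main new step is Proposition 2, which shows that renormalization contracts the memory.

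### 1.3 Renormalization of Regular Maps

Let $I=[-1,1]$ and $q_\mu(x)=1-\mu x^2$. For even unimodal $f$ with $f(0)=1$, put $Rf(u)=f(f(f(1)u))/f(1)$. We use the following classical results.

**(R1)** [13, 14] $R$ has an even analytic fixed point

$$g(x)=1-1.52763x^2+0.10482x^4+0.02671x^6-0.00353x^8+\dots$$

(coefficients rounded), with negative Schwarzian derivative, $g(1)=\lambda$ and $g'(1)=1/\lambda$. The rigorous enclosures of this series show that $g$ is concave on $I$ and that

$$\psi_0(u)=\lambda u,\qquad\psi_1(u)=g(\lambda u),\qquad\psi_{-1}(u)=(g|_{[0,1]})^{-1}(\lambda u)$$

map $I$ into itself, with $|\psi_1'|<1/2$ and $|\psi_{-1}'|<|\lambda|$.

**(R2)** [13, 15, 16] On even functions vanishing at $0$, the derivative of $R$ at $g$ has the simple eigenvalue $\delta$. The rest of its spectrum lies in the open unit disc. The local unstable manifold has a parametrization with $Rg_t=g_{\delta t}$. A renormalization of the family $q_\mu$ crosses the stable manifold transversally at $\mu^*=1.40115\ldots$. For some $\kappa^*>0$ and small $t$,

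$$R^jq_{\mu^*+\kappa^*\delta^{-j}t}\to g_t$$

uniformly on a complex neighborhood of $I$.

**(R3)** [15–18] The family $q_\mu$ has a doubling cascade accumulating at $\mu^*$. Its limit under (R2) is a cascade of $g_t$, in which period $2^k$ is born at $t_k=-\mathrm{const}\cdot\delta^{-k}$. In both families, between consecutive doublings the cycle has multiplier in $(-1,1)$ and attracts the critical point. At each doubling the multiplier crosses $-1$ with nonzero speed, and the Schwarzian derivative is negative.

Let $\Omega$ be the complex $r$-neighborhood of $I$, with $r$ small. The derivative bounds in (R1) hold on $\Omega$, so each $\psi_i$ maps $\Omega$ into the $r/2$-neighborhood of $I$. The spectral statement in (R2) holds on $H^\infty(\Omega)$. Indeed, the derivative is compact there, and its generalized eigenfunctions with nonzero eigenvalue extend to Lanford's domain by iteration of $\psi_0$ and $\psi_1$.

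## 2 Fractional Renormalization

Fix $s=1.95$ and $\gamma=0.21$. These numbers satisfy

$$|\lambda|\,2^{1-s}<\gamma<1/\delta.\tag{3}$$

The letter $C$ denotes constants that may change from line to line.

### 2.1 Normal Form

**Lemma 1.** *Let $\beta>0$ and $c_k=-a_{k+1}/a_0$. If $\alpha$ is close enough to $1$, then $\sum a_k=0$ and*

$$|c_k|\le\beta^2k^{-s},\qquad|c_{k+1}-c_k|\le\beta^2k^{-s-1}\qquad(k\ge1).\tag{4}$$

*Also, $a_0\to1$ and $a_1\to-1$ as $\alpha\to1$.*

*Proof.* Write $a(z)=(1-z)^\alpha/h_\alpha(z)$. For the fractional difference kernel, $h_\alpha=1$. For the power kernel,

$$h_\alpha(z)=\frac{(1-z)^\alpha\,\mathrm{Li}_{1-\alpha}(z)}{z\,\Gamma(\alpha)}.$$

Near $z=1$, the polylogarithm equals $\Gamma(\alpha)(-\ln z)^{-\alpha}$ plus a function analytic in $(\alpha,z)$. Hence $h_\alpha(z)$ is jointly continuous on the disc $|z|\le2$ slit along $[1,2]$, up to both sides of the slit. Since $h_1=1$, for $\alpha$ near $1$ the function $a$ is analytic in the slit disc and $|a(z)|\le2|1-z|^\alpha$.

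Cauchy's formula gives, uniformly in $\alpha$,

$$|a_k|\le C2^{-k}+C\int_1^2(x-1)^\alpha x^{-k-1}\,dx\le Ck^{-1-\alpha}.$$

The same argument for $(1-z)a(z)$ gives $|a_{k+1}-a_k|\le Ck^{-2-\alpha}$. In particular, $\sum a_k=a(1)=0$. As $\alpha\to1$, each $a_k$ tends to the corresponding coefficient of $1-z$. Since $s<2$, (4) follows. ∎

The substitution $x\mapsto(K-1-a_1)/(2K)+(a_0\mu/K)x$ turns (2) into

$$x_{n+1}=1-\mu x_n^2+\sum_{k\ge1}c_kx_{n-k},\qquad\mu=\frac{(K-1)^2-a_1^2}{4a_0^2}.\tag{5}$$

Since $d\mu/dK>0$ for $K>1$, it suffices to prove the theorem for (5), with parameter $\mu$ and $\beta$ small. Nothing about the kernel except (4) will be used.

### 2.2 The Memory Field

Let $E$ and $E_1$ be the Banach spaces of locally Lipschitz functions on $(0,\infty)$ with norms

$$\|y\|=\operatorname*{ess\,sup}_{\tau>0}\frac{\max(|y|,\tau|y'|)}{\max(\tau^{-3/2},\tau)},\qquad\|y\|_1=\operatorname*{ess\,sup}_{\tau>0}\frac{\max(|y|,\tau|y'|)}{\min(\tau^{-3/2},\tau^{-s})}.$$

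Then $\|y\|\le\|y\|_1$. Define $Sy(\tau)=y(\tau+1)$ and $Dy(\tau)=y(\tau/2)$. The operators $S$, $D$ and $D^{-1}$ are bounded on both spaces, and $DS=S^2D$.

A substitution $\tau\mapsto p\tau+q$, with $p>0$ and $q\ge0$, has norm at most the supremum of the source weight at $p\tau+q$ divided by the target weight at $\tau$. Treating $\tau\le1$ and $\tau\ge1$ separately gives, for $N=2^m$, $0\le j<N$ and $k\ge1$,

$$\|\gamma S^iD\|_{E\to E}<0.6\qquad(i=0,1,2),\tag{6}$$

$$\|S^jD^m\|_{E\to E}\le3\Big(\frac N{j+1}\Big)^{3/2},\qquad\|D^{-m}S^j\|_{E_1\to E_1}\le2N^{-3/2}(j+1)^{3/2-s},\tag{7}$$

$$\|S^k\|_{E_1\to E}\le k^{-s},\qquad\|S^{k+1}-S^k\|_{E_1\to E}\le2k^{-s-1}.\tag{8}$$

The last bound uses $|y'(\tau)|\le k^{-s-1}\|y\|_1$ for $\tau\ge k$.

Let $B$ be the open unit ball of $E$. A *system* is a pair $\Phi=(F,Y)$ of bounded holomorphic maps $F:\Omega\times B\to\mathbb C$ and $Y:\Omega\times B\to E_1$, normalized by

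$$F(0,0)=1,\qquad F_x(0,0)=0,\qquad Y(0,0)=0.$$

With the supremum norm, systems form an affine Banach space. The dynamics of a system is

$$x_{n+1}=F(x_n,y_n),\qquad y_{n+1}=Sy_n+Y(x_n,y_n).\tag{9}$$

A regular map $f$ is represented by $(f,0)$.

For real systems we take states in $\mathbb R\times E_0$, where $E_0$ consists of the real $y\in E$ with $\|S^ny\|\to0$, normed by $\|y\|_0=\sup_{n\ge0}\|S^ny\|$. The operator $D$ is an isomorphism of $E_0$. A sink of a system is a periodic orbit that is asymptotically stable in $\mathbb R\times E_0$. By (8),

$$y_n=S^ny_0+\sum_{k<n}S^kY(x_{n-1-k},y_{n-1-k}),\qquad\|y_n\|_0\le\|S^ny_0\|_0+C\sup\|Y\|_1.\tag{10}$$

To write (5) as a system, let $c(\tau)$ interpolate the $c_k$ linearly and be constant on $(0,1]$. By (4), $\|c\|_1\le C\beta^2$. Put $y_n=\beta^{-1}\sum_{k\ge0}x_{n-1-k}S^kc$. Then (5) becomes (9) with

$$\Phi_\mu=\big(1-\mu x^2+\beta y(1),\ \beta^{-1}xc\big)=(q_\mu,0)+O(\beta).\tag{11}$$

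The field $y_0$ depends linearly on the history, and $\|y_0\|_0\le C\beta\sup_{n<0}|x_n|$. By (10), periodic orbits of $\Phi_\mu$ come from cycles of (5). Hence sinks of $\Phi_\mu$ give sinks in the sense of Sec. 1.1.

### 2.3 The Doubling Operator

Let $\Phi$ be close to $(g,0)$. We describe a state $(x^-,y)$, with $x^-$ near $\psi_{-1}(\Omega)$, by the coordinates $(x,y)$, where $x=F(x^-,y)$. The implicit function theorem gives $x^-=x^-(x,y)$. Put

$$y^+=Sy+Y(x^-,y),\qquad\hat Y=SY(x^-,y)+Y(x,y^+),\qquad\hat F=F\big(F(x,y^+),\,S^2y+\hat Y\big).$$

In these coordinates, two steps of (9) send $(x,y)$ to $(\hat F,S^2y+\hat Y)$.

Define $(\bar x,\bar y)$ near $(0,0)$, and $\ell$ near $\lambda$, by

$$\hat F_x(\bar x,\bar y)=0,\qquad\bar y=\sum_{k\ge0}S^{2k}\hat Y(\bar x,\bar y),\qquad\ell=\hat F(\bar x,\bar y)-\bar x.$$

The implicit function theorem applies by (8) and because $(g\circ g)''(0)\ne0$. Substitute $x=\bar x+\ell u$ and $y=\bar y+\gamma Dv$, and set

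$$\mathcal R\Phi(u,v)=\Big(\ell^{-1}\big[\hat F(x,y)-\bar x\big],\ \ \gamma^{-1}D^{-1}\big[\hat Y(x,y)-\hat Y(\bar x,\bar y)\big]\Big).\tag{12}$$

By (R1) and (6), for $(u,v)\in\Omega\times B$ all arguments of $F$ and $Y$ stay a fixed distance inside $\Omega\times B$. So $\mathcal R$ is a holomorphic map of systems near $(g,0)$. For even $f$ we have $\mathcal R(f,0)=(Rf,0)$.

Because $S^2D=DS$ and $\bar y=S^2\bar y+\hat Y(\bar x,\bar y)$, the map $H_\Phi(u,v)=(x^-,y)$ conjugates one step of $\mathcal R\Phi$ to two steps of $\Phi$. Its inverse is

$$u=\ell^{-1}[F(x^-,y)-\bar x],\qquad v=\gamma^{-1}D^{-1}(y-\bar y).\tag{13}$$

For real $\Phi$ it is a local diffeomorphism of $\mathbb R\times E_0$. The resulting orbit of $\Phi$ alternates between small neighborhoods of the disjoint intervals $\psi_{-1}(I)$ and $\lambda I$. Thus a sink of $\mathcal R\Phi$ gives a sink of $\Phi$ with twice the minimal period.

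### 2.4 Hyperbolicity

**Proposition 2.** *The derivative of $\mathcal R$ at $(g,0)$ has the simple eigenvalue $\delta$. The rest of its spectrum lies in a disc of radius less than $1$.*

*Proof.* Write a tangent vector as $(\phi_0(x)+\phi(x,y),\,Y)$ with $\phi(x,0)=0$. At $(g,0)$, the function $F$ does not depend on $y$, and $Y$ vanishes. Hence the derivative of (12) acts separately on $\phi_0$, $\phi$ and $Y$. Call the three blocks $\mathcal A$, $\mathcal B$ and $\mathcal C$.

On $H^\infty(\Omega)$ define

$$L_0f=\lambda^{-1}(g'\circ\psi_1)(f\circ\psi_0),\qquad L_1f=\lambda^{-1}f\circ\psi_1,\qquad L=L_0+L_1.$$

Concavity gives $|g'|\le1/|\lambda|$ on $I$, and $\lambda^{-2}+|\lambda|^{-1}<8.8$. So, for small $r$,

$$\|L_0\|+\|L_1\|<9<2\delta.\tag{14}$$

*The block $\mathcal A$.* The operator $L$ has the eigenfunctions $1-g'$ and $g-ug'$, with eigenvalues $1/\lambda$ and $1$. They generate affine conjugacies, and they span a complement to the space $\{\phi_0(0)=\phi_0'(0)=0\}$. The block $\mathcal A$ is the quotient of $L$ by their span.

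On even functions, the spectrum of $\mathcal A$ is given by (R2). On odd parts, which are $O(u^3)$, it acts by $L_0$, and

$$L_0^m\phi_0(u)=\phi_0(\lambda^mu)\prod_{i=1}^m\lambda^{-1}g'(g(\lambda^iu))=O\big(|\lambda|^{3m-2m}\|\phi_0\|\big).$$

So $\mathcal A$ has the asserted spectrum. It also follows that $L$ has spectral radius $\delta$. Fix $\delta_1\in(\delta,1/\gamma)$, so that $\|L^i\|\le C\delta_1^i$.

*The block $\mathcal B$.* From (12),

$$\mathcal B\phi(\cdot,v)=L_0\phi(\cdot,\gamma SDv)+L_1\phi(\cdot,\gamma S^2Dv).$$

For $j=\sum_{i<m}\omega_i2^i$ with binary digits $\omega_i$, put $L_{[j]}=L_{\omega_{m-1}}\cdots L_{\omega_0}$. With $N=2^m$, iteration gives

$$\mathcal B^m\phi(\cdot,v)=\sum_{j<N}L_{[j]}\,\phi\big(\cdot,\gamma^mS^{N-1+j}D^mv\big).$$

Let $\|\phi\|\le1$, $v\in B$ and $\tau_j=(N-1+j)/N\in[1/2,2]$. Then $|v(\tau_j)|\le3$, and $|v'|\le6$ on $[1/2,\infty)$. Therefore the function $S^{N-1+j}D^mv(\tau)=v(\tau_j+\tau/N)$ is within $6/N$ of the constant $v(\tau_j)$ in $E$.

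Let $A\in H^\infty(\Omega)$ be the derivative of $\phi$ at $y=0$ in the direction of the constant function $1$. Cauchy estimates in $y$ give $\|A\|\le1$ and, with (14),

$$\mathcal B^m\phi(\cdot,v)=\gamma^m\sum_{j<N}v(\tau_j)L_{[j]}A+O\big((9\gamma/2)^m+(9\gamma^2)^m\big).\tag{15}$$

A termwise bound on the remaining sum is too weak, so we use cancellation. Put $j_i=2^i\lfloor j/2^i\rfloor$ and write

$$v(\tau_j)=v(\tau_0)+\sum_{i<m}\big[v(\tau_{j_i})-v(\tau_{j_{i+1}})\big].$$

The $i$-th bracket has modulus at most $6\cdot2^{i-m}$ and does not depend on $\omega_0,\dots,\omega_{i-1}$. Summing over these digits first produces $L^i$. Hence

$$\Big\|\sum_{j<N}v(\tau_j)L_{[j]}\Big\|\le3\|L^m\|+6\sum_{i<m}(9/2)^{m-i}\|L^i\|\le C\delta_1^m.$$

By (15), $\|\mathcal B^m\|\le C(\gamma\delta_1)^m$, which decays exponentially.

*The block $\mathcal C$.* The function $\mathcal CY(u,v)$ equals

$$\gamma^{-1}D^{-1}\big[SY(\psi_{-1}(u),\gamma Dv)+Y(\psi_0(u),\gamma SDv)\big]$$

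minus its value at $(0,0)$. With $\psi_{[j]}=\psi_{-\omega_0}\circ\dots\circ\psi_{-\omega_{m-1}}$, iteration gives

$$\mathcal C^mY(u,v)=\gamma^{-m}\sum_{j<N}D^{-m}S^j\Big[Y\big(\psi_{[j]}(u),\gamma^mS^{N-1-j}D^mv\big)-Y\big(\psi_{[j]}(0),0\big)\Big].$$

All arguments lie in a convex set a fixed distance inside $\Omega\times B$. On that set $Y$ has Lipschitz constant at most $C\sup\|Y\|_1$. Also $|\psi_{[j]}'|\le|\lambda|^m$. By (7),

$$\begin{aligned}\|\mathcal C^m\|&\le C\sum_{j<N}(j+1)^{3/2-s}\Big[N^{-3/2}(|\lambda|/\gamma)^m+(N-j)^{-3/2}\Big]\\&\le C\big(|\lambda|2^{1-s}/\gamma\big)^m+CN^{3/2-s}.\end{aligned}$$

By (3), this also decays exponentially in $m$. ∎

## 3 Logistic $\alpha$-Families of Maps ($|\alpha-1|<\varepsilon$)

We call $\mathcal R^j\Phi_\mu$ the system of *level* $j$.

### 3.1 The Scaling Limit

**Lemma 3.** *Let $\mathcal U$ be a neighborhood of $(g,0)$. There are $j_0$ and $\rho>0$ such that, for small $\beta$, there exist $\mu_\infty$ and $\kappa>0$ with*

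$$\mathcal R^j\Phi_{\mu_\infty+\kappa\delta^{-j}t}\to(g_t,0)\qquad(j\to\infty).\tag{16}$$

*The convergence is uniform in complex $|t|\le\rho$ and in the kernel. The intermediate systems of levels $j_0,\dots,j$ lie in $\mathcal U$. As $\beta\to0$, $(\mu_\infty,\kappa)\to(\mu^*,\kappa^*)$.*

*Proof.* The construction of Sec. 2.3 also works near each $(R^jq_{\mu^*},0)$, if we allow the neighborhood of $I$ to shrink. This is because the three maps $\psi_i$ formed from $R^jq_{\mu^*}$ are analytic near $I$ and send $I$ into itself. For large $j$ they contract on a fixed neighborhood of $I$, so only finitely many steps need shrinking. We choose $r$ accordingly. Then, for any fixed $j_0$ and small $\beta$, the system $\mathcal R^{j_0}\Phi_\mu$ is defined and holomorphic for $\mu$ near $\mu^*$, and it equals $(R^{j_0}q_\mu,0)+O(\beta)$.

By Proposition 2 and the stable manifold theorem, there are holomorphic coordinates $(p,\sigma)$ near $(g,0)$, respecting the real structure, in which the stable manifold is $p=0$ and the point $(p,0)$ is the system $(g_p,0)$. In an adapted norm, $\mathcal R$ takes the form

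$$\tilde p=\delta p\,(1+e(p,\sigma)),\qquad|e|\le C\|\sigma\|,\qquad\|\tilde\sigma\|\le\vartheta\|\sigma\|,\qquad\vartheta<1.$$

Take $j_0$ large, and let $(p_i,\sigma_i)$ be the coordinates of level $i$. By transversality in (R2), $p_{j_0}(\mu)$ has a simple real zero $\mu_\infty=\mu^*+O(\beta)$. While the iterates stay in the chart,

$$p_j=\delta^{j-j_0}p_{j_0}(\mu)\prod_{i=j_0}^{j-1}(1+e_i(\mu)),\qquad|e_i|\le C\|\sigma_{j_0}\|\vartheta^{i-j_0}.$$

Define $\kappa$ by $\kappa\delta^{-j_0}p_{j_0}'(\mu_\infty)\prod_{i\ge j_0}(1+e_i(\mu_\infty))=1$. For $\mu=\mu_\infty+\kappa\delta^{-j}t$, induction on $i$ gives

$$|p_i|\le C\rho\,\delta^{i-j},\qquad\|\sigma_i\|\le\vartheta^{i-j_0}\|\sigma_{j_0}\|.\tag{17}$$

So the iterates stay in the chart and in $\mathcal U$ if $\rho$ is small. For fixed $i$, $e_i(\mu)\to e_i(\mu_\infty)$ as $j\to\infty$. Dominated convergence gives $p_j\to t$, and $\sigma_j\to0$. All bounds are uniform in the kernel. Finally, $\kappa$ depends continuously on the family, and it equals $\kappa^*$ for $(q_\mu,0)$. ∎

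### 3.2 Finitely Many Doublings

Convergence to a sink is in general only algebraic, so we study the doublings through characteristic functions rather than center manifolds.

**Lemma 4.** *Let $f_t$, $t\in J$, be a compact piece of either cascade in (R3), containing finitely many doublings and none at its endpoints. Let $\Psi_t$ be a real holomorphic family of systems within $\eta$ of $(f_t,0)$ on a fixed complex neighborhood of $J$.*

*(i) For small $\eta$, each doubling persists, is locally unique, and moves by $O(\eta)$. The cycles between doublings persist as sinks, and each becomes linearly unstable after its doubling.*

*(ii) If $t$ keeps a fixed distance from the doublings and $\eta$ is small enough, the sink attracts every state $(0,y)$ with $\|y\|_0\le1/2$.*

*Proof.* Near a point of an $l$-cycle, pass to the $l$-th iterate. On a smaller fixed domain it has the form (9) with $S$ replaced by $T=S^l$, with $F=f_t^l+O(\eta)$ and $Y=O(\eta)$. The operator $T$ satisfies (8) up to constants. It therefore suffices to treat periods one and two. Write $f=f^l_t$.

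*Existence.* Given a periodic sequence $x_n$, the equation

$$y_n=\sum_{k\ge0}T^kY(x_{n-1-k},y_{n-1-k})$$

has a unique small solution, by contraction. The solution is holomorphic in the data and of size $O(\eta)$. So the equations for cycles are holomorphic $O(\eta)$ perturbations of those for $f$. Away from doublings, the implicit function theorem applies.

Near a doubling, write the two points as $d\pm b$. The sum of the two equations is even in $b$ and determines $d$. Their difference is odd in $b$ and becomes $2b\,h(b^2,t)=0$. For $\eta=0$, $h(0,t)=1+\nu(t)$, where $\nu$ is the multiplier of the fixed point. At the doubling, $\partial h/\partial(b^2)$ is $-1/6$ times the Schwarzian derivative of $f$.

By (R3), $h_t<0<\partial h/\partial(b^2)$, and these inequalities persist. The solutions are thus the fixed point and one branch $t=t(b^2)$ with positive derivative.

*A stability criterion.* Linearize along an orbit of period $i\in\{1,2\}$, and eliminate the variation of $y$ by a Neumann series. The variation $\xi$ of $x$ obeys

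$$\xi_{n+1}=\sum_{k\ge0}A_{n,k}\xi_{n-k},\qquad|A_{n,0}-f'(x_n)|+\sum_{k\ge1}|A_{n,k}|=O(\eta),$$

with $A_{n,k}$ periodic in $n$. In blocks of length $i$, this is a matrix convolution equation with summable kernel. Let $\chi_i(z)$ be the determinant of its symbol, where $z$ marks one time step. For $\eta=0$, $\chi_i=1-\nu z^i$, with $\nu$ the multiplier of the orbit. In general $\chi_i$ differs from this by $O(\eta)$ on $|z|\le1$.

If $\chi_i\ne0$ on $|z|\le1$, Wiener's lemma gives a summable causal inverse. The linearized initial value problem is then boundedly solvable in the space of sequences tending to zero. The nonlinear remainder is quadratic with values in $\mathbb R\times E_1$, and the free term $T^n\Delta y_0$ tends to zero. By (8), the contraction principle in that space shows that the orbit is a sink.

Away from doublings, this proves stability, with a basin whose size is independent of $\eta$.

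*Stability before a doubling.* At a fixed point,

$$\chi_1(z)=1-z\big[F_x+F_yP(z)(1-Y_yP(z))^{-1}Y_x\big],\qquad P(z)=\sum_{k\ge0}z^{k+1}T^k:E_1\to E.$$

By (8), $(1-z)P(z)$ is $C^1$ on the closed unit disc. So $P$ is Lipschitz near $z=-1$. Moreover $\chi_1(-1)=h(0,t)$, which vanishes at the doubling. There we obtain

$$\chi_1(z)=(1+z)(1+O(\eta)),\qquad|z|\le1.\tag{18}$$

Compare the perturbed and unperturbed families at a small distance $\Delta>0$ before their respective doublings. By (18) and a Cauchy estimate in the parameter,

$$|\chi_1(z)-(1-\nu z)|\le C\eta\,(|1+z|+\Delta).$$

Since $1+\nu$ is positive and comparable to $\Delta$, we have $|1-\nu z|\ge C^{-1}(|1+z|+\Delta)$. Hence $\chi_1\ne0$.

Just after the doubling, $\chi_1(-1)<0<\chi_1(0)$. A zero in $(-1,0)$ then gives an exponentially growing solution.

*Stability of the new cycle.* Along the new branch, $\chi_2$ is holomorphic in $b$. It is even in $b$, because $b\mapsto-b$ only shifts the orbit. At $b=0$, (18) gives

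$$\chi_2(z)=\chi_1(z)\chi_1(-z)=(1-z^2)(1+O(\eta)).$$

Let $\nu_2(b)$ be the unperturbed multiplier of the new cycle. A Cauchy estimate in $b^2$ gives

$$|\chi_2(z)-(1-\nu_2z^2)|\le C\eta\,(|1-z^2|+b^2).$$

By (R3), $1-\nu_2$ is positive and comparable to $b^2$. So $|1-\nu_2z^2|\ge C^{-1}(|1-z^2|+b^2)$, and $\chi_2\ne0$ for small real $b\ne0$.

The ranges of $\Delta$ and $b$ in these estimates do not depend on $\eta$. This proves (i).

*Proof of (ii).* The map $f_t$ sends $I'=[-1-r/2,1+r/2]$ into its interior. By this and (10), the orbit stays in the domain, and $|x_{n+1}-f_t(x_n)|\le\eta$. The critical point of $f_t$ is attracted to a hyperbolic cycle, so $x_n$ eventually follows that cycle within $O(\eta)$. By (10), eventually $\|y_n\|_0=O(\eta)$ as well. The orbit therefore enters the basin found above. ∎

### 3.3 Sinks of Period $2^m$

*Proof of (a) and (b).* Fix $k$ so large that a neighborhood $J$ of $[t_k,t_{k+1}]$, containing no other doubling, lies well inside $|t|<\rho$. By (16), there is $j_1$, independent of the kernel, such that Lemma 4 applies on $J$ at every level $j\ge j_1$.

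The conjugacies $H$ turn the sink of period $2^k$ at level $j$ into a sink of (5) of period $2^{j+k}$, lying between two doublings. Consecutive intervals fit together. Indeed, $H$ sends the doubling near $t_k$ at level $j+1$ to a doubling near $t_{k+1}$ at level $j$, and the latter is locally unique.

Now decrease $\beta$ so that Lemma 4 applies directly to (11) for the first $j_1+k+1$ doublings. By (R3) and local uniqueness, this initial piece joins the others. This proves (a).

The doubling parameters satisfy

$$\mu_{j+k}=\mu_\infty+\kappa\delta^{-j}(t_k+o(1)),$$

because the error $\eta$ at level $j$ tends to zero. This proves (b). ∎

*Proof of (c).* Let $m=j+k$ and $\mu=\mu_{m+1}$. The $2^k$-cycle at level $j$ converges to that of $g_{t_{k+1}}$. So the difference of two chosen points half a period apart has a nonzero limit.

Along an arithmetic progression of times with step $2^j$, the variable in (5) is an affine function of the level-$j$ variable. Its slope is $\ell_0\cdots\ell_{j-1}$, where $\ell_i$ is the scale factor at level $i$. By (17),

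$$|\ell_i/\lambda-1|\le C(\vartheta^i+\delta^{i-j}).$$

For fixed $i$, both $\ell_i$ and $\ell_{j-i}$ converge as $j\to\infty$, the latter by (16). Hence $\lambda^{-j}\ell_0\cdots\ell_{j-1}$ has a nonzero limit. ∎

### 3.4 Individual Trajectories

Trajectories of (1) start from constant histories, which are far from the cycles. We follow a curve of such histories through all the levels.

Let $x_*\approx0.83$ be the zero of $g$ in $(0,1)$, and let $x_f\approx0.55$ be its fixed point. Call an arc in $I'\times\{\|y\|_0\le1/2\}$ *admissible* if its endpoints have $x=0$ and $x=x_*$.

**Lemma 5.** *If a real system $\Phi$ is within a sufficiently small distance $\eta$ of $(g,0)$, then some iterate of any admissible arc contains the $H_\Phi$-image of an admissible arc.*

*Proof.* As in Lemma 4(ii), the orbits stay in the domain. By (10) and compactness, at late times $\|y\|_0=O(\eta)$ along the whole arc.

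The map $g^2$ sends $\lambda I'$ into its interior, and $g>0.7$ on $\lambda I'$. One endpoint of the arc therefore lies over $\lambda I'$ at even times, and the other at odd times. At every time, the remaining endpoint has $x>0.7$. So the projection of the arc to the $x$-axis always covers $[x_f,0.7]$.

The series in (R1) gives $g^3(0.7)<0$, so $g^4([x_f,0.7])\supset[x_f,1]$. Four steps later, the projection covers $[x_f,1]$ up to $O(\eta)$ at the ends. In particular, it covers a fixed neighborhood of $\psi_{-1}([0,x_*])\subset(x_f,1)$.

Apply (13) to a subarc crossing this neighborhood at a late time. Then $u=g(x)/\lambda+O(\eta)$ crosses $[0,x_*]$, and $\|v\|_0=O(\eta)$. A further subarc is admissible. ∎

*Proof of (d) and (e).* Take $\mathcal U$ in Lemma 3 small enough for Lemma 5. For $(q_{\mu^*},0)$, the composition of the first $j_0$ conjugacies maps $I\times\{0\}$ diffeomorphically onto an interval in $\mathbb R\times\{0\}$. Constant histories have $\|y_0\|_0=O(\beta)$. So, for small $\beta$ and $\mu$ near $\mu^*$, an interval of initial values $x_0$ gives an admissible arc at level $j_0$.

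Lemma 5 now gives nested compact intervals of initial values whose iterates form admissible arcs at the successive levels.

For (d), let $m=j+k$ with $j\ge j_1$. The rescaled parameter keeps a distance from the doublings that depends only on $\theta$. If $j_1$ was chosen large enough, Lemma 4(ii) shows that the endpoint with $x=0$ of the level-$j$ arc converges to the sink. For the finitely many smaller $m$, apply Lemma 4(ii) directly to (11), decreasing $\beta$ once more. The basin is open, so it contains an open interval of initial values.

At $\mu_\infty$, the nesting continues forever. A common point of the intervals gives a bounded trajectory that eventually reaches every level. At each level $i\ge j_0$, its coordinate eventually alternates between two disjoint compact intervals. So it has no asymptotic period $2^iq$ with $q$ odd and $i\ge j_0$. Every positive integer has a multiple of this form, which proves (e). ∎

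## 4 Conclusion

For orders near one, the fractional and fractional difference logistic maps have a complete cascade of sinks governed by the regular Feigenbaum constants. The same holds for every map (5) whose kernel satisfies (4) with small $\beta$.

Inequality (3) expresses the mechanism. At each doubling, the sensitivity to a slowly varying force grows by the factor $\delta$, while the fluctuating part of the memory force shrinks by a factor smaller than $1/\delta$.

The result is perturbative, and we have not computed $\varepsilon$. The conjecture of [8] remains open for orders far from one, including $\alpha=0.5$. We have also not treated the standard $\alpha$-family, or the times at which a single trajectory bifurcates.
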